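\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\espp}{^{(\lambda,\gamma)}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A pathwise proof of the scaling limit for a Brownian particle
coupled with an anomalously diffusing field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ottobre's theorem on the convergence of a Brownian
particle, weakly coupled with a subdiffusive or superdiffusive field, to the
solution of a linear Volterra equation. It\^o's formula turns the nonlinear
part of the feedback force into an ordinary integral of the increments of the
path. The error is then bounded path by path, in the same way for all fields
and all exponents $0<\gamma<1$, with no a priori estimate on the particle. The
proof also gives an explicit rate, and convergence of all moments up to times
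of order $|\log\lambda|$, where $\lambda$ is the coupling parameter.
\end{abstract}

\section{Introduction}

In \cite{O}, M.~Ottobre studied a particle $X^\gamma$ and a field $h^\gamma$
which start from zero and evolve according to the It\^o equations
\begin{equation}\label{system}
\left\{
\begin{aligned}
dX^\gamma(t)&=\lambda^{\frac1{2\gamma}}dw(t)+\lambda^{\frac1\gamma-1}
 \langle\varphi(\cdot-X^\gamma(t)),h^\gamma(t)\rangle\,dt,\\
dh^\gamma(t)&=(\mathcal A h^\gamma)(t)\,dt
 -\varphi(\cdot-X^\gamma(t))\,dX^\gamma(t).
\end{aligned}
\right.
\end{equation}
Here $\lambda\in(0,1)$, $w$ is a real Brownian motion, $\varphi$ is a fixed
Schwartz function, and the brackets denote the inner product of $L^2(\R)$. The
term $(\mathcal Ah)(t)$ is one of the following:
\begin{align}
&\frac1{\Gamma(2\gamma)}\frac d{dt}\int_0^t
 \frac{\partial_x^2h(s)}{(t-s)^{1-2\gamma}}\,ds,&&0<\gamma<\tfrac12,\label{sub}\\
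&\frac1{\Gamma(2\gamma-1)}\int_0^t
 \frac{\partial_x^2h(s)}{(t-s)^{2-2\gamma}}\,ds,&&\tfrac12<\gamma<1,\label{super}\\
&-\tfrac12(-\partial_x^2)^{\frac1{2\gamma}}h(t),&&\tfrac12\le\gamma<1.\label{levy}
\end{align}
The field is subdiffusive for $\gamma<1/2$ and superdiffusive for $\gamma>1/2$.
For $\gamma=1/2$ one recovers the interface model of Bertini et al.\
\cite{BBPS}, whose results were extended in \cite{O}.

Set $X\espp(t)=X^\gamma(t\lambda^{-1/\gamma})$ and
$b(t)=\lambda^{1/(2\gamma)}w(t\lambda^{-1/\gamma})$, so that $b$ is a standard
Brownian motion. Let $\rho_t(x)$ be the fundamental solution of
$\partial_t\rho=\mathcal A\rho$, and define $\xi^\gamma$ by
\begin{equation}\label{xi}
\xi^\gamma(t)=b(t)-\int_0^t\rho_{t-s}(0)\,\xi^\gamma(s)\,ds .
\end{equation}
Our purpose is to give a simple proof of the main result of \cite{O}, in the
following slightly stronger form.

\begin{theorem}[first version]\label{thm1}
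In each of the cases \eqref{sub}--\eqref{levy} there is $\tau>0$ such that, for
every $N\in[1,\infty)$,
\[
\lim_{\lambda\to0}E\sup_{t\le\tau|\log\lambda|}|X\espp(t)-\xi^\gamma(t)|^N=0 .
\]
\end{theorem}

In \cite[Theorems 1 and 3]{O}, $\tau$ may depend on $N$ and the supremum is over
$t\le\tau|\log\lambda|^{1/C(\gamma)}$. There $C(1/2)=1$, and otherwise
$C(\gamma)=(n+1)(1-\gamma)$ for any integer $n\ge1$ with $\gamma<n/(n+1)$. (The
processes carrying the subscript $(n)$ in \cite{O} are $X\espp$ and $\xi^\gamma$
themselves, written through their iterated equations.) Since $C(\gamma)\ge1$,
Theorem~\ref{thm1} contains both statements.

The long time behaviour of the limit is a separate question, also settled in
\cite{O}. We include it for completeness.

\begin{theorem}\label{thm2}
The process $\xi^\gamma$ is centered and Gaussian. If $\gamma<1/2$, its variance
has a finite limit as $t\to\infty$. If $\gamma>1/2$, the processes
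$\epsilon^{\gamma-1/2}\xi^\gamma(t/\epsilon)$ converge in law in
$\mathcal C(\R_+)$, as $\epsilon\to0$, to
\[
Z(t)=\frac{\sin(\pi\gamma)}{\pi\rho_1(0)}\int_0^t(t-s)^{\gamma-1}\,db(s).
\]
\end{theorem}

The difficulty in Theorem~\ref{thm1} is that the force on the particle is a
stochastic convolution tested against a function of the \emph{present}
position. Moreover, its formal limit involves $\int_0^t(t-s)^{-\gamma}db(s)$,
which does not exist for $\gamma\ge1/2$. The proof in \cite{O}, which builds on
\cite{BBPS} and is the only one we know of, iterates the equations $n$ times,
with $n\to\infty$ as $\gamma\to1$. It relies on moment bounds for the
anticipating terms, on a priori bounds for the particle and its increments, and
on a cut-off near $s=t$, tuned differently on the two sides of $\gamma=1/2$.

None of these steps is needed here. The memory kernel depends only on $t-s$ and
on the displacement of the particle between the times $s$ and $t$. Freezing the
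displacement at zero gives a linear equation, whose solution $Y$ is close to
$\xi^\gamma$. By It\^o's formula, the rest of the force is a Lebesgue integral,
and its integrand has two bounds in terms of the displacement: a linear one,
uniform in $\lambda$, and a quadratic one, small with $\lambda$. We use the first
on $X\espp-Y$, which is absolutely continuous, and the second on $Y$, which is as
regular as $b$. The result is a linear inequality for the derivative of
$X\espp-Y$, and the theorem follows.

The tools are classical. Removing a stochastic integral by means of a primitive
of the integrand is the idea behind the Doss--Sussmann method \cite{D,S}, and
exponentially weighted norms go back to Bielecki \cite{B}. The memory kernel, and
its comparison with $\rho_{t-s}(0)$ by scaling, come from \cite{O}; kernels of
this type are also used in physics \cite{BDG}. No estimate from these papers is
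assumed.

Section~\ref{sec2} describes the setting and states a quantitative version of
Theorem~\ref{thm1}. Section~\ref{sec3} contains two lemmata, from which this
version is deduced in Section~\ref{sec4}. Section~\ref{sec5} treats
Theorem~\ref{thm2}.

\section{Notation and Results}\label{sec2}

The fundamental solutions are the probability densities (see \cite{MLP})
\begin{equation}\label{scaling}
\rho_t(x)=t^{-\gamma}\rho_1(t^{-\gamma}x),
\end{equation}
where $\rho_1$ has Fourier transform $e^{-|k|^{1/\gamma}/2}$ in the case
\eqref{levy}, while in the cases \eqref{sub} and \eqref{super}
\[
\rho_1(x)=\tfrac12M(|x|),\qquad
M(x)=\sum_{k\ge0}\frac{(-x)^k}{k!\,\Gamma(1-\gamma(k+1))}.
\]
Put $\dot\rho_1=\partial_t\rho_t|_{t=1}$, so that
$t\,\partial_t\rho_t(x)=t^{-\gamma}\dot\rho_1(t^{-\gamma}x)$. The only further
property we need is that
\begin{equation}\label{lip}
\rho_1\text{ and }\dot\rho_1\text{ are bounded and Lipschitz.}
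\end{equation}
In the case \eqref{levy} this holds because both Fourier transforms are
integrable against $1+|k|$. In the other cases Hankel's formula for $1/\Gamma$
gives $M(x)=\frac1{2\pi i}\int e^{z-xz^\gamma}z^{\gamma-1}dz$, the contour
consisting of the rays $\arg z=\pm\alpha$ with
$\frac\pi2<\alpha<\min\{\pi,\frac\pi{2\gamma}\}$. On these rays
$\operatorname{Re}z\le-\kappa|z|$ and
$\operatorname{Re}z^\gamma\ge\kappa|z|^\gamma$ for some $\kappa>0$. Hence, for
$0\le j\le l$,
\[
|x^jM^{(l)}(x)|\le\int_0^\infty(xr^\gamma)^je^{-\kappa xr^\gamma}\,
r^{\gamma(l-j+1)-1}e^{-\kappa r}\,dr
\]
is bounded on $x\ge0$. Since
$\dot\rho_1(x)=-\frac\gamma2[M(|x|)+|x|M'(|x|)]$, \eqref{lip} follows.

From now on we write $X=X\espp$, $\xi=\xi^\gamma$, and
\[
h(t,y)=\lambda^{-1}h^\gamma(t\lambda^{-1/\gamma},y/\lambda),\qquad
\varphi^\lambda_x(y)=\lambda^{-1}\varphi(y/\lambda-x).
\]
As in \cite{O}, the system \eqref{system} is understood in its integral (Duhamel)
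form, which in these variables reads
\begin{equation}\label{mild}
\left\{
\begin{aligned}
X(t)&=b(t)+\int_0^t\langle\varphi^\lambda_{X(s)},h(s)\rangle\,ds,\\
h(t)&=-\int_0^t\rho_{t-s}\varphi^\lambda_{X(s)}\,dX(s).
\end{aligned}
\right.
\end{equation}
Here $\rho_tf$ is a convolution in space; convolution in time is denoted by
$(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$. A solution is an adapted process $(X,h)$ with
paths in $\mathcal C(\R_+;\R\times L^2(\R))$ that satisfies \eqref{mild}.
Well-posedness is discussed in \cite[Appendix A]{O} and plays no role below: the
proof applies to any solution, and assumes no moment bound on it.

Throughout the paper we fix
\[
\theta\in(0,1]\quad\text{such that}\quad\sigma:=\gamma(1+\theta)<1 .
\]
The letter $C$ denotes deterministic constants depending only on $\gamma$,
$\rho_1$, $\varphi$ and $\theta$. Constants $C_N$ may also depend on $N$.

\begin{theorem}[second version of Theorem~\ref{thm1}]\label{thm3}
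There is $a\ge1$ such that, for all $N\ge1$, $T>0$ and $\lambda\in(0,1)$,
\[
\Big(E\sup_{t\le T}|X(t)-\xi(t)|^N\Big)^{1/N}\le C_N\,\lambda^\theta e^{2aT}.
\]
\end{theorem}

For $T=\tau|\log\lambda|$ with $\tau=\theta/(4a)$, the right hand side is
$C_N\lambda^{\theta/2}$. Thus Theorem~\ref{thm3} implies Theorem~\ref{thm1}.

\section{Technical Lemmata}\label{sec3}

Let $\psi$ be the Schwartz function $\psi(y)=\int\varphi(y+y')\varphi(y')\,dy'$.
A change of variables gives, for $u>0$,
\begin{equation}\label{P}
\langle\varphi^\lambda_x,\rho_u\varphi^\lambda_{x'}\rangle=P(u,x-x'),\qquad
P(u,z):=\int_\R\psi(y)\rho_u(\lambda(z+y))\,dy .
\end{equation}
Since $\rho_u$ is a probability density, $|P|\le C/\lambda$. We set
\[
K_\lambda(u)=P(u,0),\qquad K_0(u)=\rho_u(0)=\rho_1(0)u^{-\gamma},
\]
\[
H(u,z)=\int_0^z[P(u,y)-P(u,0)]\,dy .
\]

\begin{lemma}\label{lem1}
The function $H$ belongs to $\mathcal C^{1,2}((0,\infty)\times\R)$. For all $u>0$
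and $z\in\R$,
\begin{equation}\label{Kbounds}
|K_\lambda(u)|\le Cu^{-\gamma},\qquad
|K_\lambda(u)-K_0(u)|+|\partial_z^2H(u,z)|\le C\lambda^\theta u^{-\sigma}.
\end{equation}
Moreover, for every decomposition $z=z_1+z_2$,
\begin{equation}\label{split}
|H(u,z)|+u|\partial_uH(u,z)|\le
C\big(u^{-\gamma}|z_1|+\lambda^\theta u^{-\sigma}z_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\lambda u^{-\gamma}$. By scaling, both $P$ and $u\partial_uP$ have the
form
\[
f(u,z)=u^{-\gamma}\int\psi(y)g(\eta(z+y))\,dy
      =u^{-\gamma}\int\psi(y-z)g(\eta y)\,dy,
\]
with $g=\rho_1$ and $g=\dot\rho_1$ respectively. By \eqref{lip}, $f$ and
$\partial_zf$ are continuous, which gives the regularity of $H$, and
$|f|\le Cu^{-\gamma}$. Next,
\[
|\partial_zf(u,z)|+|f(u,0)-u^{-\gamma}g(0)\textstyle\int\psi|
\le Cu^{-\gamma}\min\{\eta,1\}\le C\lambda^\theta u^{-\sigma}.
\]
Indeed, the factor $\eta$ comes from the first expression for $f$ and the
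Lipschitz bound on $g$, the factor $1$ from the second expression and the
boundedness of $g$, and $\min\{\eta,1\}\le\eta^\theta$. In the model of \cite{O}
the function $\varphi$ is normalized to be a probability density, so
$\int\psi=1$. Taking $f=P$ therefore proves \eqref{Kbounds}.

Both $H$ and $u\partial_uH$ have the form $\int_0^z[f(u,y)-f(u,0)]\,dy$, so they
are bounded in modulus by
\[
C\min\{u^{-\gamma}|z|,\ \lambda^\theta u^{-\sigma}z^2\}.
\]
If $|z_1|\ge|z_2|$, use the first bound and $|z|\le2|z_1|$. Otherwise use the
second and $|z|\le2|z_2|$. This proves \eqref{split}.
\end{proof}

We extend all functions of time by zero to $t<0$, and write
$\delta_uf(t)=f(t)-f(t-u)$ for $u>0$.

\begin{lemma}\label{lem2}
Almost surely,
\begin{equation}\label{volterra}
X(t)+(K_\lambda*X)(t)=b(t)+\int_0^tR(s)\,ds,\qquad t\ge0,
\end{equation}
where $R$ is locally integrable and satisfies, for almost every $t$,
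\begin{equation}\label{Rbound}
|R(t)|\le|H(t,X(t))|+\int_0^t
\big|(\partial_uH-\tfrac12\partial_z^2H)(u,\delta_uX(t))\big|\,du .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
R(t)=\langle\varphi^\lambda_{X(t)},h(t)\rangle+\int_0^tK_\lambda(t-s)\,dX(s).
\]
The first term is continuous. Since $K_\lambda$ is bounded, the stochastic Fubini
theorem shows that the second has a measurable, locally integrable version, with
integral over $[0,t]$ equal to
\[
\int_0^t\Big(\int_0^{t-s}K_\lambda(u)\,du\Big)dX(s)=(K_\lambda*X)(t);
\]
the last step is an integration by parts. Now \eqref{volterra} follows from
\eqref{mild}.

Fix $0<\epsilon<t$, and for $x\in\R$ let
\[
R_\epsilon(x)=-\Big\langle\varphi^\lambda_x,
\int_0^{t-\epsilon}\rho_{t-s}\varphi^\lambda_{X(s)}\,dX(s)\Big\rangle
+\int_0^{t-\epsilon}K_\lambda(t-s)\,dX(s).
\]
For deterministic $x$ the inner product can be taken inside the stochastic
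integral. We use \eqref{P} and then apply It\^o's formula to
$s\mapsto H(t-s,x-X(s))$, recalling that $X$ has the same quadratic variation as
$b$. This gives, almost surely,
\begin{align*}
R_\epsilon(x)&=-\int_0^{t-\epsilon}\partial_zH(t-s,x-X(s))\,dX(s)\\
&=H(\epsilon,x-X(t-\epsilon))-H(t,x)\\
&\qquad+\int_\epsilon^t(\partial_uH-\tfrac12\partial_z^2H)(u,x-X(t-u))\,du .
\end{align*}
The first and last members are pathwise continuous in $x$, the first because
$x\mapsto\varphi^\lambda_x$ is continuous in $L^2(\R)$. Outside one null set they
agree for all rational $x$, hence for all $x$, and we may take $x=X(t)$.

Now let $\epsilon\to0$ with $\lambda$ fixed. The two integrands in the definition
of $R_\epsilon$ are bounded, in $L^2(\R)$ and in $\R$ respectively, so
$R_\epsilon(X(t))\to R(t)$ in probability. Also
$|H(\epsilon,\delta_\epsilon X(t))|\le C\lambda^{-1}|\delta_\epsilon X(t)|\to0$.
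Thus \eqref{Rbound} holds almost surely for each $t$. By Fubini's theorem, almost
surely it holds for almost every $t$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

We fix $T>0$ and a path for which Lemma~\ref{lem2} holds. For $a\ge1$ and
$q\in\{1,2,\infty\}$, let $\|f\|_q$ be the norm of $e^{-at}f(t)$ in $L^q(0,T)$.
The constants $C$ below do not depend on $a$. We have Young's inequality and an
elementary bound,
\begin{equation}\label{young}
\|K*f\|_q\le\|K\|_1\|f\|_q,\qquad
\|t^{-\gamma}\|_1\le\Gamma(1-\gamma)\,a^{\gamma-1}.
\end{equation}
By \eqref{Kbounds}, for $a$ large we have $\|K_\lambda\|_1\le1/2$ for all $T$ and
all $\lambda\in[0,1)$. The equation $g+K_\lambda*g=f$ then has the unique
solution
\begin{equation}\label{S}
S_\lambda f=f-K_\lambda*f+K_\lambda*K_\lambda*f-\cdots,\qquad
\|S_\lambda f\|_q\le2\|f\|_q .
\end{equation}
Being a sum of convolutions, $S_\lambda$ commutes with $\delta_u$ and with
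integration from $0$. Note that $\xi=S_0b$. We compare both $\xi$ and $X$ with
$Y:=S_\lambda b$.

\medskip\noindent\emph{The difference $Y-\xi$.}
Subtracting the equations for $Y$ and $\xi$ gives
$Y-\xi=S_0[(K_0-K_\lambda)*Y]$. By \eqref{Kbounds}, and since $\sigma<1$,
\begin{equation}\label{Yxi}
\|Y-\xi\|_\infty\le4\|K_0-K_\lambda\|_1\|b\|_\infty
\le C\lambda^\theta\sup_{t\le T}|b(t)| .
\end{equation}

\medskip\noindent\emph{The difference $D=X-Y$.}
By \eqref{volterra}, $D(t)=\int_0^t(S_\lambda R)(s)\,ds$. So $D$ is absolutely
continuous and
\begin{equation}\label{DR}
\|\dot D\|_1\le2\|R\|_1<\infty .
\end{equation}
Insert \eqref{Kbounds} and \eqref{split} into \eqref{Rbound}, using the
decomposition $X=D+Y$. We obtain
\begin{equation}\label{key}
|R(t)|\le C\int_0^\infty\frac{|\delta_uD(t)|}{u^{1+\gamma}}\,du
+C\lambda^\theta\int_0^\infty\frac{|\delta_uY(t)|^2}{u^{1+\sigma}}\,du
+C\lambda^\theta t^{1-\sigma}.
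\end{equation}
Here the term $H(t,X(t))$ is accounted for by the range $u>t$, where
$\delta_uD(t)=D(t)$ and $\delta_uY(t)=Y(t)$.

We take the norm $\|\cdot\|_1$ of \eqref{key}. Since
$|\delta_uD(t)|\le\int_{(t-u)\vee0}^t|\dot D(s)|\,ds$, the first integral is at
most $\gamma^{-1}\int_0^t(t-s)^{-\gamma}|\dot D(s)|\,ds$, to which \eqref{young}
applies. For the second, $\delta_uY=S_\lambda\delta_ub$ and \eqref{S} give
\[
\int_0^Te^{-at}|\delta_uY(t)|^2\,dt\le e^{aT}\|\delta_uY\|_2^2
\le4e^{aT}\|\delta_ub\|_2^2 .
\]
Hence, by \eqref{DR},
\[
\|\dot D\|_1\le Ca^{\gamma-1}\|\dot D\|_1+C\lambda^\theta e^{aT}(1+W),
\]
where
\[
W:=\int_0^\infty\!\!\int_0^\infty
e^{-2t}\,\frac{|\delta_ub(t)|^2}{u^{1+\sigma}}\,du\,dt .
\]
We now fix $a$ so large that also $Ca^{\gamma-1}\le1/2$. This choice does not
depend on $\lambda$, $T$, $N$ or the path. As $\|\dot D\|_1$ is finite, the first
term on the right can be absorbed, and
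\begin{equation}\label{XY}
\sup_{t\le T}|D(t)|\le e^{aT}\|\dot D\|_1\le C\lambda^\theta e^{2aT}(1+W).
\end{equation}

\medskip\noindent\emph{Moments.}
By \eqref{Yxi} and \eqref{XY}, almost surely
\[
\sup_{t\le T}|X(t)-\xi(t)|\le
C\lambda^\theta e^{2aT}\Big(1+W+e^{-T}\sup_{t\le T}|b(t)|\Big).
\]
The last term in the bracket has $L^N(\Omega)$ norm $C_Ne^{-T}\sqrt T$, which is
bounded in $T$. Finally, $\delta_ub(t)$ is a centered Gaussian variable of
variance $u\wedge t$, so Minkowski's inequality yields
\[
(EW^N)^{1/N}\le C_N\int_0^\infty\!\!\int_0^\infty
e^{-2t}\,\frac{u\wedge t}{u^{1+\sigma}}\,du\,dt
=\frac{C_N}{\sigma(1-\sigma)}\int_0^\infty e^{-2t}t^{1-\sigma}dt<\infty .
\]
This proves Theorem~\ref{thm3}, and with it Theorem~\ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We follow the Green function approach of \cite{O}, replacing the Tauberian step
by two classical facts on the Mittag-Leffler function
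$\mathsf E_\beta(x)=\sum_{n\ge0}x^n/\Gamma(1+n\beta)$, $0<\beta<1$. First,
$\mathsf E_\beta(-x)$ is positive and decreasing on $x\ge0$ \cite{P}. Second,
$x\,\mathsf E_\beta(-x)\to1/\Gamma(1-\beta)$ as $x\to\infty$
\cite[\S18.1]{E}.

Summing the series \eqref{S}, we find that the solution of $F+K_0*F=1$ is
\[
F(t)=\mathsf E_{1-\gamma}\big(-\rho_1(0)\Gamma(1-\gamma)\,t^{1-\gamma}\big).
\]
So $F$ is positive and decreasing, $F(t)\le Ct^{\gamma-1}$, and
\[
\lim_{t\to\infty}t^{1-\gamma}F(t)
=\frac1{\rho_1(0)\Gamma(1-\gamma)\Gamma(\gamma)}
=\frac{\sin(\pi\gamma)}{\pi\rho_1(0)} .
\]
By the stochastic Fubini theorem, $\int_0^tF(t-s)\,db(s)$ solves \eqref{xi}, and
therefore equals $\xi(t)$. Thus $\xi$ is centered and Gaussian with variance
$\int_0^tF^2$, which has a finite limit if $\gamma<1/2$.

Let $\gamma>1/2$. The rescaled process has the law of
$\int_0^tF_\epsilon(t-s)\,db(s)$, where
$F_\epsilon(t)=\epsilon^{\gamma-1}F(t/\epsilon)\le Ct^{\gamma-1}$. By dominated
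convergence its covariance tends to that of $Z$. Since $F_\epsilon$ is positive
and decreasing, and $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, its increment over
$[t,t+u]$ has variance
\[
\int_0^uF_\epsilon^2(s)\,ds+\int_0^t[F_\epsilon(s)-F_\epsilon(s+u)]^2ds
\le2\int_0^uF_\epsilon^2(s)\,ds\le Cu^{2\gamma-1}.
\]
The increments are Gaussian, so Kolmogorov's criterion gives tightness, and the
convergence in law follows.\qed

\end{document}
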